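\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TM}{\mathsf{M}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}
\title{The Zero-Error Capacity Region of the Broadcast Channel Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zero-error capacity region of a two-receiver broadcast channel is determined by a pair of confusion graphs. We prove that no algorithm can approximate this region from the graphs, even to within a fixed number of bits. This holds already when the first graph is a disjoint union of cliques contained in the second. Such a pair is realized both by a degraded and by a semi-deterministic channel, two classes whose vanishing-error regions have single-letter formulas. The same construction shows that the zero-error capacity of a point-to-point channel with states known in advance to the encoder is uncomputable.
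\end{abstract}

\section{Introduction}
Shannon~\cite{Sh} observed that error-free communication over a memoryless channel depends only on its confusion graph $G$, and asked for the resulting capacity $C(G)$. When one transmitter sends independent messages to two receivers, there are two confusion graphs on the same input alphabet, and the problem is to find the zero-error capacity region $C(G_1,G_2)$. The following is known.
\begin{itemize}
\item If both graphs are disjoint unions of cliques, the channel is effectively deterministic and the region has a single-letter formula~\cite{Ma77,Pi,Wi}.
\item Weinstein~\cite{We} determined the region for several further pairs, in which one graph is a complete graph with a clique removed.
\item Hu and Shayevitz~\cite{HS} studied the case of an edgeless $G_1$. They called the boundary of the region the \emph{$\rho$-capacity} of $G_2$ and bounded it from both sides. They also expressed the region for $E(G_1)\subseteq E(G_2)$ as a limit involving $\rho$-capacities of induced subgraphs of the powers of $G_2$.
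\end{itemize}

In this paper, we show that the general problem has no computable answer. Approximating $C(G_1,G_2)$ is as hard as the halting problem, and no effective system of converse bounds is complete. The hard instances are close to the cases above: $G_1$ is a disjoint union of cliques, and $E(G_1)\subseteq E(G_2)$. Under the vanishing-error criterion, degraded channels~\cite{Be,Ga} and semi-deterministic channels~\cite{Ma79,GPb} both have single-letter capacity regions, so the phenomenon is specific to zero error. We obtain the same conclusion for a single-user problem, the zero-error version of the Gel'fand--Pinsker channel~\cite{GP}. With feedback, that capacity was determined by Bracher and Lapidoth~\cite{BL}. We do not settle whether the Shannon capacity or the $\rho$-capacity is computable.

Several undecidability results are known in information theory. Li~\cite{Li} proved that the exact solvability of network coding is undecidable, and Yashfe~\cite{Ya} proved the same for membership in the closure of the entropic cone. These concern exact questions and do not exclude approximation. Boche and Deppe~\cite{BD} showed that zero-error capacity is not a computable function of real transition probabilities, an obstacle that disappears when the graph is given. Bhattacharyya, Mehta and Zhao~\cite{BMZ} proved uncomputability for a one-shot entanglement-assisted capacity. Our source of hardness is the theorem of Bowen, Chapman, Lubotzky and Vidick~\cite{BCLV,BCV} on subgroup tests, which builds on $\mathsf{MIP}^*=\mathsf{RE}$~\cite{JNVWY}. It is the only deep result that we use without proof.

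The proof has two parts. A confusion graph can be viewed as a union of \emph{modes}, among which an adversary chooses anew at every channel use. We first make it unprofitable to change modes. To this end we use graphs of the kind introduced by Alon~\cite{Al} and by Alon and Lubetzky~\cite{AL}: each has small Shannon capacity, but any two of them together identify the input. A single receiver can then impose any number of entropy constraints on the same code. In the second part we show that such constraints can force one random vector to be close to a permutation of the coordinates of another, and hence can encode a subgroup test.

Section~\ref{sec:pre} collects the definitions and introduces \emph{image systems}, the intermediate problem of the reduction. Section~\ref{sec:main} states the results and their consequences. Section~\ref{sec:graphs} turns image systems into graphs, and Section~\ref{sec:tests} turns subgroup tests into image systems. Section~\ref{sec:open} lists open problems.

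\section{Preliminaries}\label{sec:pre}
\subsection{Notations and Background}
Logarithms are to base $2$, and $h$ is the binary entropy function. A function of letters is applied to words letter by letter. Two words in $V(G)^n$ are \emph{confusable} in $G$ if at every position their letters are equal or adjacent.

Let $G_1,G_2$ be graphs on a common vertex set $V$. A \emph{zero-error code} of length $n$ assigns a word in $V^n$ to each pair $(w_1,w_2)\in[M_1]\times[M_2]$, so that for $i=1,2$, words with different values of $w_i$ are not confusable in $G_i$. The code achieves all nonnegative rates $R_i\le\frac1n\log M_i$. The closure of the set of achievable pairs is $C(G_1,G_2)$.

We use four standard facts.
\begin{enumerate}
\item[(F1)] (Fano.) If two random words $P,Q\in\mathcal A^n$ differ in an expected fraction at most $p\le1/2$ of the positions, then $H(P|Q)\le n\,(h(p)+p\log|\mathcal A|)$.
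\item[(F2)] (Marton~\cite{Ma86}.) A random word in $\mathcal A^n$ with entropy $n(\log|\mathcal A|-\varepsilon)$ can be coupled with a uniform word so that they differ in an expected fraction at most $\sqrt\varepsilon$ of the positions.
\item[(F3)] (Mrs.\ Gerber's lemma~\cite{WZ}.) Let $\hat A$ be obtained from $A\in\FF_2^n$ by flipping each bit with probability $1/4$, with the flips independent of each other and of $(A,Q)$. Then $H(\hat A|Q)\ge n\,\Phi(H(A|Q)/n)$, where $\Phi(x)=h(\frac14+\frac12h^{-1}(x))$. The function $\Phi$ is convex and increasing, with $\Phi(x)\ge x$ and $\Phi(1)=1$, so its slope is at most $1$.
\item[(F4)] (Expanders~\cite{Bo}.) Let $d=10$. For every large $n$ there is a $d$-regular graph on $[n]$ in which every set $S$ of at most $n/2$ vertices is joined to its complement by at least $|S|$ edges.
\end{enumerate}

\subsection{Subgroup Tests}
Let $\Sigma$ be a finite set, $K$ a finite subset of the free group on $\Sigma$, and $\mathcal D$ a family of subsets of $K$. We call $(\Sigma,K,\mathcal D)$ a \emph{test}. When the free group acts on a finite nonempty set, a point $i$ is \emph{good} if $\{w\in K: wi=i\}\in\mathcal D$, and \emph{bad} otherwise.

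\begin{theorem}[\cite{BCLV,BCV}]\label{thm:bclv}
There is an algorithm that, given a Turing machine $\TM$, outputs a test and a rational $\lambda>0$ with the following properties. If $\TM$ halts, some finite action has no bad points. Otherwise, in every finite action at least a fraction $\lambda$ of the points are bad.
\end{theorem}

This is the main theorem of~\cite{BCV} composed with the passage from tailored games to subgroup tests in~\cite{BCLV}. A test is defined there as a distribution on finitely many challenges $(K_j;D_j)$. To obtain our form, let $K$ be the union of the $K_j$, and let $\mathcal D$ consist of the subsets that pass all challenges of positive probability. The rejection probability is then at most the fraction of bad points. We may assume $\mathcal D\ne\emptyset$, since otherwise we can use $K=\{1\}$ and $\mathcal D=\{\emptyset\}$.

\subsection{Image Systems}
\begin{definition}
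An \emph{image system} consists of a positive integer $k$, a finite set $\mathcal Y$, finitely many functions $\psi_j$ on $\FF_2^k\times\mathcal Y$, and rational thresholds $\theta_j\ge0$.
\begin{enumerate}
\item The system is \emph{solvable} if there is $n_0$ such that, for every large multiple $n$ of $n_0$, some map $\bz\mapsto\by(\bz)$ from $(\FF_2^k)^n$ to $\mathcal Y^n$ has the following property: for each $j$, the word $\psi_j(\bz,\by(\bz))$ takes at most $2^{n\theta_j}$ values.
\item The system is \emph{$\delta$-feasible} if for some $n$ there are jointly distributed words $\bZ\in(\FF_2^k)^n$ and $\bY\in\mathcal Y^n$ with
\[
H(\bZ)\ge n(k-\delta),\qquad H(\psi_j(\bZ,\bY))\le n(\theta_j+\delta)\quad\text{for all }j.
\]
\end{enumerate}
\end{definition}

\begin{example}\label{ex:lower}{\rm
Let $k=1$, $\mathcal Y=\FF_2$ and $\psi(z,y)=z+y$. Since $H(\bZ)\le H(\bY)+H(\bZ+\bY)$, a threshold $\theta$ for $\psi$ forces $H(\bY)\ge n(1-\theta-2\delta)$. Thus an image system can also impose lower bounds on entropies.}
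\end{example}

\section{Uncomputability of the Capacity Region}\label{sec:main}
In this section, we state the main theorem and derive its consequences. Call a pair $(G_1,G_2)$ \emph{nested} if $G_1$ is a disjoint union of cliques of a common size greater than $1$, and $E(G_1)\subseteq E(G_2)$.

\begin{theorem}\label{thm:main}
There is an algorithm that, given a Turing machine $\TM$ and a positive integer $\Delta$, outputs a nested pair $(G_1,G_2)$ and integers $r_1,r_2>\Delta$ such that:
\begin{enumerate}
\item if $\TM$ halts, then $(r_1,r_2)\in C(G_1,G_2)$;
\item if $\TM$ does not halt, then $(r_1-\Delta,\,r_2-\Delta)\notin C(G_1,G_2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:systems} of Section~\ref{sec:tests}, and then Theorem~\ref{thm:graphs} of Section~\ref{sec:graphs}.
\end{proof}

\begin{remark}{\rm
A nested pair is realized by a semi-deterministic channel: on input $x$, the first receiver sees the clique of $x$, and the second sees a random edge of $G_2$ containing $x$. It is also realized by a physically degraded channel. Let the first output be chosen uniformly among $\{x\}$ and the edges of $G_1$ containing $x$. To produce the second output, pass an edge unchanged, and replace a singleton by a random edge of $G_2$ containing it.}
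\end{remark}

An additive error of $\log|V|$ is trivial to achieve. The next corollary excludes every computable improvement in its order of growth, and in particular every constant error.

\begin{corollary}\label{cor:approx}
Let $g$ be a computable, positive, nondecreasing and unbounded function. No algorithm outputs, for every nested pair, a rational polygon within $\ell_\infty$ Hausdorff distance $(\log|V|)/g(|V|)$ of $C(G_1,G_2)$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:main} with $\Delta=1$, and find $l$ with $g(|V|^l)>3\log|V|$. The $l$th strong powers of the two graphs form a nested pair with capacity region $l\cdot C(G_1,G_2)$. For this pair the error is less than $l/3$. The polygon therefore contains a point with both coordinates $R_i\ge lr_i-l/3$ if and only if $\TM$ halts.
\end{proof}

\begin{corollary}\label{cor:converse}
Fix $\Delta$, and consider any algorithm that lists true statements of the form ``$(r_1,r_2)\notin C(G_1,G_2)$''. There are a nested pair and rates $r_1,r_2>\Delta$ for which this statement is never listed, although even $(r_1-\Delta,r_2-\Delta)$ lies outside the region.
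\end{corollary}
\begin{proof}
Otherwise Theorem~\ref{thm:main} would let us list all the machines that do not halt.
\end{proof}

\begin{remark}{\rm
Corollary~\ref{cor:approx} rules out every single-letter or finite-letter entropy formula with computable bounds on the auxiliary alphabets. It also shows that, if the $\rho$-capacity is computable, then the limiting expression in~\cite[Proposition 3]{HS} has no computable rate of convergence. Corollary~\ref{cor:converse} applies to any hierarchy of linear, semidefinite or rank bounds, and to the theorems of any sound effective axiom system.}
\end{remark}

Now consider a point-to-point channel $p(o|x,z)$ with input $x$, output $o$ and state $z$. The encoder sees the entire state sequence in advance, and the decoder does not see it. A zero-error code must be decoded correctly for every state sequence and every possible output.

\begin{theorem}\label{thm:gp}
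There is an algorithm that, given $\TM$ and $\Delta$, outputs such a channel with rational transition probabilities, and an integer $r$. The zero-error capacity of the channel is at least $r$ if $\TM$ halts, and at most $r-\Delta$ otherwise.
\end{theorem}
The proof is given at the end of Section~\ref{sec:graphs}.

\section{From Image Systems to Graphs}\label{sec:graphs}
In this section, we prove the following reduction.

\begin{theorem}\label{thm:graphs}
Given an image system, a rational $\delta>0$ and a positive integer $\Delta$, one can compute a nested pair and integers $r_1,r_2>\Delta$ with the following properties. If the system is solvable, then $(r_1,r_2)\in C(G_1,G_2)$. If it is not $\delta$-feasible, then $(r_1-\Delta,r_2-\Delta)\notin C(G_1,G_2)$.
\end{theorem}

\subsection{The Construction}
For a prime $p$ and $e,e'\in\{0,1\}^r$, write $e\sim_pe'$ if $p$ divides their Hamming distance $\operatorname{dist}(e,e')$. The following lemma is a variant of the argument in~\cite{Al,AL}, which combines the Frankl--Wilson method~\cite{FW} with the rank bound of Haemers~\cite{Ha}.

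\begin{lemma}\label{lem:mod}
\begin{enumerate}
\item If $p,p'>\sqrt r$ are distinct primes, $e\sim_pe'$ and $e\sim_{p'}e'$, then $e=e'$.
\item Let $\mathcal A$ be a set of $l$-tuples of elements of $\{0,1\}^r$. Suppose that for any two distinct tuples, the relation $\sim_p$ fails at some position. Then $|\mathcal A|\le(r+1)^{pl}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In 1), the distance is a multiple of $pp'>r$. For 2), consider the matrix with entries $1-\operatorname{dist}(e,e')^{p-1}$ over $\FF_p$. It is the indicator of $\sim_p$. Each column is a polynomial of degree less than $p$ in the bits of $e$, so the rank is at most $\sum_{i<p}\binom ri\le(r+1)^p$. The $l$th Kronecker power of this matrix restricts to the identity on $\mathcal A$.
\end{proof}

Suppose the system has $m_0$ functions, and put $m=m_0+4d+1$. Choose a positive integer $N_0$ that is at least every $\theta_j$, and such that each $\psi_j$ takes at most $2^{N_0}$ values. For a positive integer $L$, put $N=LN_0$. By Bertrand's postulate there are distinct primes $p_1,\dots,p_m$ in $(\sqrt{4N},\,2^m\sqrt{4N}\,]$. Set
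\[
\Lambda=d\,\lceil\log(4N+1)\rceil\max_jp_j,\qquad \gamma=\Delta+m+2+\Lambda .
\]
Since $\gamma=O(\sqrt L\log L)$, we can find $L$ such that all the $L\theta_j$ are integers, $\gamma<L$, and
\begin{equation}\label{eq:L}
9d\gamma\le L\delta .
\end{equation}
Now group letters into blocks of length $L$. This gives an image system with parameters $Lk$, $\mathcal Y^L$ and $L\theta_j$. It is solvable if the original system is, and it is $L\delta$-feasible only if the original is $\delta$-feasible. For the rest of this section, $k,\mathcal Y,\psi_j,\theta_j$ refer to the new system. We regard each $\psi_j$ as taking values in $\FF_2^N$, and note that $\theta_j\le N$.

A vertex is a tuple
\[
x=(z,y,s,t,e),\qquad z\in\FF_2^k,\quad y\in\mathcal Y,\quad s,t\in\FF_2^N,\quad e=(e_1,\dots,e_d)\in(\{0,1\}^{4N})^d .
\]
We add $4d+1$ functions, all with threshold $0$. The functions $\psi_{m_0+1},\dots,\psi_{m_0+4d}$ are the consecutive $N$-bit pieces of $e$, and $\psi_m=0$. For $1\le j\le m$, let
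\[
F_j(x)=\bigl(s+\psi_j,\ \text{the first $\theta_j$ bits of }t\bigr)\in\FF_2^{N+\theta_j}.
\]
Two vertices $x,x'$ are \emph{related in mode $j$}, for $1\le j\le m$, if
\[
F_j(x)=F_j(x')\quad\text{and}\quad e_a\sim_{p_j}e'_a\ \text{ for }a=1,\dots,d .
\]
They are \emph{related in mode $0$} if $(z,e)=(z',e')$. Distinct vertices are adjacent in $G_1$ if they are related in mode $0$, and adjacent in $G_2$ if they are related in at least one of the modes $0,1,\dots,m$. This pair is nested. Finally, put
\[
r_1=k,\qquad r_2=N-m-1 .
\]

\subsection{Achievability}
The code places random labels on the edges of an expander. An adversary who changes modes exposes some of these labels, and they make up for all the information lost by the change.

\begin{lemma}\label{lem:ach}
Suppose the system is solvable. Then for some $n$ there is a zero-error code of rates $(r_1,r_2)$ in which the first message is an arbitrary $\bz\in(\FF_2^k)^n$ and equals the $z$-component of the codeword.
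\end{lemma}
\begin{proof}
Take a large $n$ for which a solution $\by(\cdot)$ exists, and an expander on $[n]$ as in (F4). Order the $d$ edges at each vertex. A \emph{key} $c$ consists of two words $\mathbf s,\mathbf t\in(\FF_2^N)^n$ and a label in $\{0,1\}^{4N}$ for each edge. Let $\mathbf x(\bz,c)$ be the word whose $i$th letter is $(z_i,y_i(\bz),s_i,t_i,e^{(i)})$, where $e^{(i)}$ lists the labels of the edges at $i$.

Fix $\bz$ and a key $c'$, and let $c$ be a uniformly random key. We claim that
\begin{equation}\label{eq:claim}
\Pr\bigl[\mathbf x(\bz,c)\text{ is confusable in $G_2$ with }\mathbf x(\bz',c')\text{ for some }\bz'\bigr]\le(m+1)^n\,2^{-nN}.
\end{equation}
If two words are confusable, there is a pattern in $\{0,\dots,m\}^n$ that gives, at each position, a mode in which their letters are related. It suffices to prove the bound $2^{-nN}$ for each fixed pattern.

Let $S_j$ be the set of positions in mode $j$. Choose $j\ge1$ with $|S_j|$ largest among the nonzero modes, and put $S=[n]\setminus S_j$. Call an edge \emph{exposed} if it has an endpoint in mode $0$, or if its endpoints have different modes. By the definition of mode $0$ and by 1) of Lemma~\ref{lem:mod}, the keys $c$ and $c'$ must have the same label on every exposed edge.

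If $j'\notin\{0,j\}$, then $|S_{j'}|\le n/2$, so at least $|S_{j'}|$ exposed edges leave $S_{j'}$. Also, at least $d|S_0|/2\ge|S_0|$ exposed edges meet $S_0$. Each edge is counted for at most two modes, so there are at least $|S|/2$ exposed edges. Their labels agree with those of $c'$ with probability at most $2^{-2N|S|}$.

Condition on all the labels of $c$. The word $F_j(\mathbf x(\bz,c))$ is then uniform in $(\FF_2^{N+\theta_j})^n$. It must agree with $F_j(\mathbf x(\bz',c'))$ on $S_j$, and the latter word takes at most $2^{n\theta_j}$ values as $\bz'$ varies. Since $\theta_j\le N$, the probability for this pattern is at most
\[
2^{-2N|S|}\cdot2^{n\theta_j}\cdot2^{-(N+\theta_j)(n-|S|)}\le2^{-nN}.
\]
This proves~\eqref{eq:claim}.

Give each message $w\in[2^{nr_2}]$ a list of $n^2$ independent uniform keys. A key $c$ in the list of $w$ is \emph{safe for $\bz$} if $\mathbf x(\bz,c)$ is not confusable in $G_2$ with any word $\mathbf x(\bz',c')$, where $c'$ belongs to the list of another message. Condition on the other lists. By~\eqref{eq:claim}, the keys of $w$ are unsafe for $\bz$ independently, each with probability at most
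\[
n^2\,2^{nr_2}(m+1)^n2^{-nN}\le n^22^{-n}\le1/2 .
\]
So all of them are unsafe with probability at most $2^{-n^2}$. There are only $2^{n(k+r_2)}$ pairs $(\bz,w)$, so for large $n$ the lists can be chosen so that every pair has a safe key $c$. Encode $(\bz,w)$ as $\mathbf x(\bz,c)$. Words with different $w$ are not confusable in $G_2$ by safety, and words with different $\bz$ are not confusable in $G_1$.
\end{proof}

\subsection{The Converse}
\begin{lemma}\label{lem:conv}
If $(r_1-\Delta,r_2-\Delta)\in C(G_1,G_2)$, then the system is $9d\gamma$-feasible.
\end{lemma}
\begin{proof}
There is a zero-error code, of some length $n$, with rates
\[
R_1\ge r_1-\Delta-1\ge k-\gamma,\qquad R_2\ge r_2-\Delta-1=N-\gamma+\Lambda .
\]
Let $W_1,W_2$ be independent uniform messages, and let $\mathbf X=(\bZ,\bY,\mathbf S,\mathbf T,\mathbf E)$ be the codeword.

Fix $j\ge1$ and a value of $F_j(\mathbf X)$. For each value of $W_2$ consistent with it, choose one corresponding codeword. No two of these codewords are confusable in $G_2$. Their $e$-components therefore satisfy the hypothesis of 2) of Lemma~\ref{lem:mod}, with $p=p_j$ and $l=dn$. Hence $H(W_2|F_j(\mathbf X))\le n\Lambda$, and so $I(W_2;F_j(\mathbf X))\ge n(N-\gamma)$. As $H(F_j(\mathbf X))\le n(N+\theta_j)$, we get
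\[
H(F_j(\mathbf X)\mid W_2)\le n(\theta_j+\gamma).
\]
For $j=m$ this says that $H(\mathbf S|W_2)\le n\gamma$. Since $\psi_j$ is determined by $F_j$ and $s$, it follows that
\begin{equation}\label{eq:psi}
H(\psi_j(\mathbf X)\mid W_2)\le n(\theta_j+2\gamma)\qquad\text{for all }j .
\end{equation}
Summing~\eqref{eq:psi} over the $4d$ pieces of $e$ gives $H(\mathbf E|W_2)\le8d\gamma n$. The message $W_1$ is a function of $(\bZ,\mathbf E)$, so
\begin{equation}\label{eq:Z}
H(\bZ|W_2)\ge nR_1-H(\mathbf E|W_2)\ge n(k-9d\gamma).
\end{equation}
For each value $w$ of $W_2$, draw an independent sample of $(\bZ,\bY)$ conditioned on $W_2=w$, and concatenate the samples. The entropies per letter of the resulting words are the conditional entropies per letter in~\eqref{eq:psi} and~\eqref{eq:Z}.
\end{proof}

Theorem~\ref{thm:graphs} follows from Lemmas~\ref{lem:ach} and~\ref{lem:conv} and from~\eqref{eq:L}.

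\begin{remark}{\rm
The difficulty does not come from the individual Shannon capacities. We have $C(G_1)=k+4dN$ and $r_2\le C(G_2)\le N+\Lambda$ for every system. The lower bound is the proof of Lemma~\ref{lem:ach} with a single pair $(\bz,\by)$, and the upper bound comes from mode $m$. So $C(G_2)$ is known to within $o(L)$, whereas~\eqref{eq:L} allows a gap $\Delta$ proportional to $L$.}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:gp}]
Take the graph $G_2$ constructed for Theorem~\ref{thm:main}, and put $r=r_2$. Let the state be $z$, the input be $(y,s,t,e)$, and the output be a uniformly random edge of $G_2$ containing $(z,y,s,t,e)$. Two sequences of vertices can produce the same output exactly when they are confusable in $G_2$. A zero-error code for this channel is therefore the same as a broadcast code whose first message is the $z$-component of the codeword and ranges over all state sequences. If $\TM$ halts, Lemma~\ref{lem:ach} gives such a code of rate $r$. If the capacity exceeds $r-\Delta$, then $(r_1,r_2-\Delta)\in C(G_1,G_2)$, so $\TM$ halts.
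\end{proof}

\section{From Subgroup Tests to Image Systems}\label{sec:tests}
In this section, we prove the second reduction.

\begin{theorem}\label{thm:systems}
Given a Turing machine $\TM$, one can compute an image system and a rational $\delta>0$ such that the system is solvable if $\TM$ halts, and is not $\delta$-feasible otherwise.
\end{theorem}

\subsection{An Entropy Test for Permutations}
For $A\in\FF_2^n$ and a permutation $\pi$ of $[n]$, let $A\circ\pi$ be the vector $(A_{\pi(i)})_i$. Given random vectors $A,B\in\FF_2^n$, let $\hat A,\hat B$ be obtained by flipping every bit independently with probability $1/4$. Let $S,T$ be uniformly random subsets of $[n]$, independent of each other and of everything else. Put $\iota=1-h(3/8)$.

Suppose that $A$ is uniform and $B=A\circ\pi$. Then the pairs $(\hat A_{\pi(i)},\hat B_i)$ are independent, and the two uniform bits in each pair differ with probability $3/8$. Hence
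\begin{equation}\label{eq:honest}
H(\hat A_S,\hat B_T\mid S,T)=(1-\iota/4)\,n .
\end{equation}
The next lemma is a robust converse. Its proof is in the Appendix.

\begin{lemma}\label{lem:rigid}
There is an absolute constant $C_0$ with the following property. Suppose that $\varepsilon>0$ and
\[
H(A),\,H(B)\ge(1-\varepsilon)n,\qquad H(\hat A_S,\hat B_T\mid S,T)\le(1-\iota/4+\varepsilon)n .
\]
Then there are a random variable $U$, and a permutation $\pi$ and a vector $\nu$ that are functions of $U$, such that
\[
I(U;A,B)\le C_0\varepsilon^{1/12}n,\qquad \EE\operatorname{dist}(B,\,A\circ\pi+\nu)\le C_0\varepsilon^{1/12}n .
\]
\end{lemma}

\subsection{The Construction}
Let $(\Sigma,K,\mathcal D)$ and $\lambda$ be given by Theorem~\ref{thm:bclv}. Let $\mathcal W$ be the subset of the free group consisting of $1$, the generators, their inverses, and all suffixes of the reduced words in $K$. In particular $K\subseteq\mathcal W$.

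A letter of $\mathcal Y$ is a tuple $(\mu,\ell,a,b)$, with $\mu\in\FF_2^k$, $\ell\in\{0,1,2\}^K$ and $a,b\in\FF_2^{\mathcal W}$, such that
\begin{equation}\label{eq:alphabet}
\{w\in K:\ell_w=0\}\in\mathcal D,\qquad\text{and}\qquad a_w=a_1\ \text{ whenever }\ell_w=0 .
\end{equation}
The value of $k$ is fixed below. In the intended solution, the positions are the points of an action and each point carries two random bits. The entries $a_w,b_w$ at position $i$ are the bits of the point $wi$, and $\ell_w=0$ records that $wi=i$.

A \emph{link} is one of the following pairs $(A,B)$ of linear forms:
\begin{equation}\label{eq:links}
(a_1,a_w),\ \ (b_1,b_w)\quad(w\in\mathcal W),\qquad\qquad(a_1+b_u,\ a_v+b_{uv})\quad(u,v,uv\in\mathcal W).
\end{equation}
For $w\in K$ and $c\in\{1,2\}$, let $q_{w,c}$ equal $a_w+a_1$ if $\ell_w=c$, and $b_1$ otherwise. Let $\mathcal G$ be the list consisting of the two-bit function $(a_1,b_1)$, both members of every link, and all the $q_{w,c}$. Write $k_g$ for the number of bits in $g\in\mathcal G$, and put $k=6+\sum_gk_g$. We split the vector $z+\mu$ as
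\[
z+\mu=(\omega,\zeta),\qquad\omega=(\omega_1,\dots,\omega_6)\in\FF_2^6,\qquad\zeta=(\zeta_g)_{g\in\mathcal G},\quad\zeta_g\in\FF_2^{k_g}.
\]
The functions $\psi_j$ of the system are listed below, each with a target value $h_j$.
\begin{center}
\begin{tabular}{cll}
 & Function & Target\\[1mm]
(C1) & $(\mu,\ell)$ & $0$\\
(C2) & $(\zeta,\ell,a,b)$ & $k-6$\\
(C3) & for each $g\in\mathcal G$, the vector $\zeta$ with $\zeta_g$ replaced by $\zeta_g+g$ & $k-6-k_g$\\
(C4) & for each link, $\bigl(\omega_5,\ \omega_6,\ \omega_5(A+\omega_1\omega_2),\ \omega_6(B+\omega_3\omega_4)\bigr)$ & $3-\iota/4$
\end{tabular}
\end{center}
For a small rational $\varepsilon>0$, chosen in Lemma~\ref{lem:sound}, take rational thresholds with $h_j<\theta_j\le h_j+\varepsilon/2$, and put $\delta=\varepsilon/2$.

If $\omega$ is uniform and independent of $(A,B)$, then $\omega_1\omega_2$ and $\omega_3\omega_4$ supply the noise, and $\omega_5,\omega_6$ supply the sets $S,T$. The entropy of (C4) on words of length $n$ is then
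\begin{equation}\label{eq:C4}
2n+H(\hat A_S,\hat B_T\mid S,T).
\end{equation}

\subsection{Completeness}
\begin{lemma}\label{lem:complete}
If some finite action has no bad points, then the system is solvable.
\end{lemma}
\begin{proof}
Let the action be on $[n_0]$. We first define a map on words of length $n_0$, with $\mu=0$. For $w\in K$, set $\ell_{w,i}=0$ at the fixed points $i$ of $w$. In every other cycle of $w$, give one point the value $2$ and the remaining points the value $1$. For $\alpha,\beta\in\FF_2^{n_0}$, put
\[
a_{w,i}=\alpha_{wi},\qquad b_{w,i}=\beta_{wi}.
\]
Condition~\eqref{eq:alphabet} holds at every position.

Each $g\in\mathcal G$ now defines a linear map from $(\alpha,\beta)$ to $\FF_2^{k_gn_0}$, and this map is onto. This is clear except for $q_{w,c}$. In that case the pairs $\{i,wi\}$ with $\ell_{w,i}=c$ are the edges of a forest, so the forms $\alpha_{wi}+\alpha_i$ are linearly independent, and the remaining positions carry distinct bits of $\beta$. Let $R_g$ be a linear right inverse of $g$, and define
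\[
(\alpha,\beta)=\sum_{g\in\mathcal G}R_g\zeta_g .
\]

Let the source word be uniform. Then $(\alpha,\beta)$ is uniform, because the term for $g=(a_1,b_1)$ is, and it is independent of $\omega$. We check that each function has entropy $n_0h_j$. The word (C1) is constant, and (C2) is determined by $\zeta$. For (C3), note that $\zeta_g+g=\sum_{g'\ne g}gR_{g'}\zeta_{g'}$ depends only on the other components of $\zeta$. In every link, $A$ is uniform and $B$ is a permutation of $A$. For the third type this follows from
\[
(a_v+b_{uv})_i=\alpha_{vi}+\beta_{uvi}=(a_1+b_u)_{vi}.
\]
So (C4) has the stated entropy, by~\eqref{eq:honest} and~\eqref{eq:C4}.

Now let $n$ be a large multiple of $n_0$, and apply this map block by block. Since $\theta_j>h_j$, the asymptotic equipartition property gives a set $\mathcal Z$, containing at least half of $(\FF_2^k)^n$, on which each $\psi_j$ takes at most $2^{n\theta_j}$ values. Some $kn+1$ translates of $\mathcal Z$ cover the whole space, because that many random translates miss a given point with probability less than $2^{-kn}$.

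Given any $\bz$, choose $\mu$ among these $kn+1$ shifts with $\bz+\mu\in\mathcal Z$, and compute $(\ell,a,b)$ from $\bz+\mu$ as above. The functions (C2)--(C4) take only values that they took on $\mathcal Z$. The function (C1) takes at most $kn+1$ values, which is within its positive threshold for large $n$.
\end{proof}

\subsection{Soundness}
\begin{lemma}\label{lem:sound}
One can compute $\varepsilon>0$ from the test and $\lambda$ so that, if the system is $\delta$-feasible, some finite action has a fraction of bad points smaller than $\lambda$.
\end{lemma}
\begin{proof}
Call a quantity \emph{negligible} if it is at most $C\varepsilon^c$, where $c>0$ is an absolute constant and $C$ is computable from the test. Neither constant may depend on the length $n$. Since $h(p)\le2\sqrt p$, the binary entropy of a negligible quantity is negligible.

Take random words of length $n$ that witness feasibility. In this proof $\omega,\zeta,\ell,a_w,b_w$ and $g$ denote the corresponding random words. Put $X=(\zeta,\ell,a,b)$, $\alpha=a_1$ and $\beta=b_1$. Each $\psi_j$ has entropy at most $n(h_j+\varepsilon)$.

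\emph{Step 1: the entropy constraints.} By (C1), $H(\omega,\zeta)\ge n(k-2\varepsilon)$, and hence $H(\zeta)\ge n(k-6-2\varepsilon)$. The word $\zeta$ is determined by $g$ and the corresponding function (C3). As in Example~\ref{ex:lower}, this gives
\begin{equation}\label{eq:full}
H(g)\ge n(k_g-3\varepsilon)\qquad\text{for all }g\in\mathcal G .
\end{equation}
By (C2), $H(\omega|X)\ge H(\omega,\zeta)-H(X)\ge n(6-3\varepsilon)$. Apply (F2) for each value of $X$, and then Jensen's inequality. We obtain a uniform word $\omega'$, independent of $X$, that differs from $\omega$ in an expected fraction at most $\sqrt{3\varepsilon}$ of the positions. By (F1), replacing $\omega$ with $\omega'$ changes the entropy per letter of (C4) negligibly. In view of~\eqref{eq:C4} and~\eqref{eq:full}, every link satisfies the hypotheses of Lemma~\ref{lem:rigid} with a negligible parameter.

\emph{Step 2: extracting permutations.} Apply Lemma~\ref{lem:rigid} to every link $(A,B)$. Generate the auxiliary variables independently given $X$, each from its own pair $(A,B)$. Let $U$ consist of all of them together with $\ell$. Then $I(U;X)$ is at most $H(\ell)$ plus the sum of the individual mutual informations, so $I(U;X)/n$ is negligible.

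For random words or permutations, write $P\approx Q$ if they differ in a negligible expected fraction of the positions. For binary words, write $P\equiv Q$ if $P\approx Q+\nu$ for some function $\nu$ of $U$. Both relations are preserved under composition with permutations that are functions of $U$. The links give such permutations $\pi_w,\pi'_w,\kappa_{u,v}$, with
\begin{equation}\label{eq:perms}
a_w\equiv\alpha\circ\pi_w,\qquad b_w\equiv\beta\circ\pi'_w,\qquad a_v+b_{uv}\equiv(\alpha+b_u)\circ\kappa_{u,v}.
\end{equation}
We may take $\pi_1$ and $\pi'_1$ to be the identity.

We need two observations. First, let $P:\FF_2^{2n}\to\FF_2^n$ be a linear map that is a function of $U$. Then
\begin{equation}\label{eq:rank}
P(\alpha,\beta)\equiv0\quad\Longrightarrow\quad\EE\operatorname{rank}(P)/n\ \text{ is negligible}.
\end{equation}
Indeed, $H(P(\alpha,\beta)|U)/n$ is negligible by (F1), while~\eqref{eq:full} gives
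\[
n(2-3\varepsilon)-I(U;X)\le H(\alpha,\beta|U)\le H(P(\alpha,\beta)|U)+2n-\EE\operatorname{rank}(P).
\]
Second, let $\pi,\kappa$ be permutations and $J\subseteq[n]$. The linear forms $\alpha_{\pi(i)}+\alpha_{\kappa(i)}$, for $i\in J$, have rank at least
\begin{equation}\label{eq:half}
\tfrac12\,|\{i\in J:\pi(i)\ne\kappa(i)\}|.
\end{equation}
This holds because the nonzero forms are the edges of a loopless multigraph of maximum degree $2$, and a spanning forest contains at least half of these edges.

\emph{Step 3: the permutations nearly form an action.} By~\eqref{eq:perms}, with $\kappa=\kappa_{u,v}$,
\[
\alpha\circ\pi_v+\alpha\circ\kappa+\beta\circ\pi'_{uv}+\beta\circ(\pi'_u\kappa)\equiv0 .
\]
The rank of this linear map is at least the rank of its $\alpha$-part, and at least that of its $\beta$-part. So~\eqref{eq:rank} and~\eqref{eq:half} give $\kappa\approx\pi_v$ and $\pi'_{uv}\approx\pi'_u\kappa\approx\pi'_u\pi_v$. Taking $u=1$ shows that $\pi'_v\approx\pi_v$. Therefore
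\[
\pi_{uv}\approx\pi_u\pi_v\qquad\text{whenever }u,v,uv\in\mathcal W .
\]
Let $\sigma$ be the action of the free group on $[n]$ in which each generator $s$ acts as $\pi_s$. The last relation gives $\pi_{s^{-1}}\approx\pi_s^{-1}$. By induction on the length of $w$, it then gives $\sigma(w)\approx\pi_w$ for all $w\in\mathcal W$.

\emph{Step 4: the labels record the fixed points.} Fix $w\in K$, and let $J=\{i:\ell_{w,i}=0\}$, which is a function of $U$. On $J$ we have $a_w=\alpha$, by~\eqref{eq:alphabet}. So the word that equals $\alpha\circ\pi_w+\alpha$ on $J$, and $0$ elsewhere, is $\equiv0$. By~\eqref{eq:rank} and~\eqref{eq:half}, the positions with $\ell_{w,i}=0$ and $\pi_w(i)\ne i$ form a negligible expected fraction.

Next let $c\in\{1,2\}$ and $J'=\{i:\ell_{w,i}=c,\ \pi_w(i)=i\}$. On $J'$ we have $q_{w,c}=a_w+\alpha$. By~\eqref{eq:perms}, this word agrees on $J'$ with a function of $U$, apart from an expected number $pn$ of errors with $p$ negligible. By~\eqref{eq:full} and (F1),
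\[
n(1-3\varepsilon)-I(U;X)\le H(q_{w,c}|U)\le n-\EE|J'|+n(h(p)+p).
\]
Thus $\EE|J'|/n$ is negligible.

It follows that, outside a negligible expected fraction of the points $i$,
\[
\{w\in K:\sigma(w)i=i\}=\{w\in K:\ell_{w,i}=0\}\in\mathcal D .
\]
Choose $\varepsilon$ so that this fraction is less than $\lambda$. Some value of $U$ then gives the required action.
\end{proof}

Theorem~\ref{thm:systems} follows from Theorem~\ref{thm:bclv} and Lemmas~\ref{lem:complete} and~\ref{lem:sound}.

\section{Open Problems}\label{sec:open}
The following questions are not answered by our reduction.

\begin{problem}
Is $C(G_1,G_2)$ computable when the cliques of $G_1$ are single vertices? This asks whether the $\rho$-capacity is computable, and at $\rho=0$ whether the Shannon capacity is. Our construction needs the first receiver to see $z$ but not $y$.
\end{problem}

\begin{problem}
Is there a single pair of graphs for which some weighted sum capacity, with rational weights, is an uncomputable real number?
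\end{problem}

\begin{problem}
The relative gap in Theorem~\ref{thm:main} depends on the machine. Is there an absolute constant $c>1$ such that $C(G_1,G_2)$ cannot be approximated within a factor $c$?
\end{problem}

\section*{Appendix}
We prove Lemma~\ref{lem:rigid}. The idea of revealing a small random set of coordinates and then studying pairwise correlations comes from the pinning arguments of Montanari~\cite{Mo} and of Raghavendra and Tan~\cite{RT}. Here we use it to show that the remaining correlations form a matching. The letter $C$ denotes absolute constants. We may assume that $\varepsilon\le1/64$, and we put $\eta=\varepsilon^{1/3}$.

\emph{Step 1: the entropy profile.} From now on, let $S$ and $T$ contain each position independently with probabilities $s$ and $t$, respectively. Define the polynomial
\[
f(s,t)=\tfrac1nH(\hat A_S,\hat B_T\mid S,T).
\]
Differentiating with respect to the inclusion probabilities gives
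\begin{align}
-nf_{ss}&=\sum_{i\ne i'}\EE_{S,T}\,I(\hat A_i;\hat A_{i'}\mid\hat A_{S\setminus\{i,i'\}},\hat B_T),\label{eq:fss}\\
-nf_{st}&=\sum_{i,j}\EE_{S,T}\,I(\hat A_i;\hat B_j\mid\hat A_{S\setminus\{i\}},\hat B_{T\setminus\{j\}}),\label{eq:fst}
\end{align}
and similarly for $f_{tt}$. In particular, $f$ is concave in each variable separately.

Adding independent noise does not decrease entropy, so $f(1,0),f(0,1)\ge1-\varepsilon$. Also,
\[
H(A|\hat B)\ge H(A)-I(B;\hat B)\ge n(h(1/4)-\varepsilon).
\]
By (F3), $H(\hat A|\hat B)\ge n(h(3/8)-\varepsilon)$, and hence $f(1,1)\ge2-\iota-2\varepsilon$.

Let $f^0(s,t)=s+t-\iota st$. The function $f-f^0+2\varepsilon$ is separately concave and is nonnegative at the four corners of $[0,1]^2$, so it is nonnegative everywhere. By hypothesis, it is at most $3\varepsilon$ at $(1/2,1/2)$. A nonnegative concave function on $[0,1]$ is at most twice its value at $1/2$. Applying this in each variable, we get
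\begin{equation}\label{eq:close}
|f-f^0|\le10\varepsilon\quad\text{on }[0,1]^2 .
\end{equation}

Now choose $(s,t)$ uniformly in $[\eta,2\eta]^2$. The mean of $f_{st}$ is a second difference of $f$ divided by $\eta^2$. Moreover, concavity and~\eqref{eq:close} give
\[
f_s(\eta,t)\le\frac{f(\eta,t)-f(0,t)}{\eta}\le1-\iota t+\frac{20\varepsilon}\eta,\qquad
f_s(2\eta,t)\ge\frac{f(3\eta,t)-f(2\eta,t)}{\eta}\ge1-\iota t-\frac{20\varepsilon}\eta .
\]
Since $\varepsilon/\eta^2=\eta$, we obtain
\begin{equation}\label{eq:derivs}
\EE(-f_{st})\ge\iota-40\eta,\qquad\EE(-f_{ss})\le40\eta,\qquad\EE(-f_{tt})\le40\eta .
\end{equation}

Put $U=(s,t,S,T,\hat A_S,\hat B_T)$. Then $I(U;A,B)\le\EE(|S|+|T|)\le4\eta n$. Below, the indices $i,i'$ range over $[n]\setminus S$, and $j,j'$ range over $[n]\setminus T$. Write $I_U$ for mutual information under the conditional law given the value of $U$. The event $\{i\notin S,\ j\notin T\}$ has probability $(1-s)(1-t)\ge(1-2\eta)^2$ given $(s,t)$. So~\eqref{eq:fss}, \eqref{eq:fst} and~\eqref{eq:derivs} give
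\begin{equation}\label{eq:sums}
\EE\sum_{i,j}I_U(\hat A_i;\hat B_j)\ge(\iota-C\eta)n,\qquad
\EE\sum_{i\ne i'}I_U(\hat A_i;\hat A_{i'})\le C\eta n,
\end{equation}
and the second bound also holds for $B$. At these indices, the noise is still independent of $(A,B,U)$.

\emph{Step 2: from information to covariance.} Regard bits as $\pm1$ variables. Consider two such variables with means $m,m'$ and covariance $c$, so that $|c|\le1$. Their noisy copies have joint law $P_1$, where
\[
P_\tau(x,y)=\tfrac14\bigl(1+\tfrac12mx\bigr)\bigl(1+\tfrac12m'y\bigr)+\tfrac1{16}\tau cxy,\qquad0\le\tau\le1 .
\]
All entries of $P_0$ and $P_1$ lie in $[1/16,1]$, and hence so do those of $P_\tau$. The mutual information of the noisy copies is $I=D(P_1\|P_0)$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
I=\frac{c^2}{256\ln2}\int_0^1(1-\tau)\sum_{x,y}\frac1{P_\tau(x,y)}\,d\tau .
\end{equation}
In particular, $c^2\le CI$. Replacing $m$ and $m'$ by $0$ in~\eqref{eq:taylor} changes the right side by at most $Cc^2(|m|+|m'|)$, and turns it into $\varphi(c/4)$, where
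\[
\varphi(x)=1-h\Bigl(\frac{1+x}2\Bigr)=\frac1{\ln2}\sum_{l\ge1}\frac{x^{2l}}{2l(2l-1)} .
\]
We have $\varphi(1/4)=\iota$. Comparing the series of $\varphi(c/4)$ and $c^2\varphi(1/4)$ term by term, we find an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:strict}
I\le\iota c^2-c_0\,c^2(1-c^2)+Cc^2(|m|+|m'|).
\end{equation}

Given $U$, let $m_i$ and $m'_j$ be the conditional means of $A_i$ and $B_j$, and let $c_{ij}$ be their conditional covariance. By~\eqref{eq:sums} and the bound $c^2\le CI$,
\begin{equation}\label{eq:off}
\EE\sum_{i\ne i'}\operatorname{Cov}(A_i,A_{i'}|U)^2\le C\eta n,\qquad\EE\sum_{j\ne j'}\operatorname{Cov}(B_j,B_{j'}|U)^2\le C\eta n .
\end{equation}
The entropy of $\hat A_i$ given the value of $U$ is $1-\varphi(m_i/2)$. The expected sum of these entropies is at least $H(\hat A|U)\ge(1-\varepsilon-4\eta)n$. Since $\varphi(x)\ge x^2/2$, and the same reasoning applies to $B$,
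\begin{equation}\label{eq:means}
\EE\sum_im_i^2\le C\eta n,\qquad\EE\sum_j(m'_j)^2\le C\eta n .
\end{equation}

\emph{Step 3: the covariances are nearly $0$ or $\pm1$.} For any weights $p_i,q_j\in[0,1]$ that are functions of $U$, we have
\begin{equation}\label{eq:cs}
\EE\sum_{i,j}p_iq_jc_{ij}^2\le\Bigl(\EE\sum_ip_i^2+C\eta n\Bigr)^{1/2}\Bigl(\EE\sum_jq_j^2+C\eta n\Bigr)^{1/2}.
\end{equation}
To see this, fix the value of $U$, and let $\bar A_i,\bar B_j$ be the centered variables in the conditional $L^2$ space. The sum on the left is the inner product of the tensors $\sum_ip_i\,\bar A_i\otimes\bar A_i$ and $\sum_jq_j\,\bar B_j\otimes\bar B_j$. The squared norm of the first tensor is at most $\sum_ip_i^2+\sum_{i\ne i'}\operatorname{Cov}(A_i,A_{i'}|U)^2$, and similarly for the second. The Cauchy--Schwarz inequality and~\eqref{eq:off} give~\eqref{eq:cs}.

Apply~\eqref{eq:cs} with all weights equal to $1$, and then with $p_i=|m_i|$ or $q_j=|m'_j|$ on one side. Using~\eqref{eq:means}, we get
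\begin{equation}\label{eq:upper}
\EE\sum_{i,j}c_{ij}^2\le(1+C\eta)n,\qquad\EE\sum_{i,j}c_{ij}^2(|m_i|+|m'_j|)\le C\sqrt\eta\,n .
\end{equation}
Now sum~\eqref{eq:strict} over $i,j$, and compare with the first bound in~\eqref{eq:sums}. Together with~\eqref{eq:upper}, this yields
\begin{equation}\label{eq:integral}
\EE\sum_{i,j}c_{ij}^2\ge(1-C\sqrt\eta)n,\qquad\EE\sum_{i,j}c_{ij}^2(1-c_{ij}^2)\le C\sqrt\eta\,n .
\end{equation}

\emph{Step 4: the matching.} Put $\xi=\eta^{1/4}=\varepsilon^{1/12}$. Let $\mathcal E$ be the bipartite graph consisting of the pairs $(i,j)$ with $c_{ij}^2\ge1-\xi$. By~\eqref{eq:integral}, the pairs outside $\mathcal E$ contribute at most $C\xi n$ to $\EE\sum c_{ij}^2$. Hence, using~\eqref{eq:upper} for the second bound,
\[
\EE\sum_{(i,j)\in\mathcal E}c_{ij}^2\ge(1-C\xi)n,\qquad\EE|\mathcal E|\le(1+C\xi)n .
\]
Let $\mathcal I$ and $\mathcal J$ be the sets of endpoints of $\mathcal E$ on the two sides. Apply~\eqref{eq:cs} with $p$ the indicator of $\mathcal I$ and $q=1$. This gives $\EE|\mathcal I|\ge(1-C\xi)n$, and the same bound holds for $\mathcal J$. The graph $\mathcal E$ on $\mathcal I$ and $\mathcal J$ has no isolated vertices, and has at least $|\mathcal I|+|\mathcal J|-|\mathcal E|$ connected components. Choosing one edge from each component gives a matching of expected size at least $(1-C\xi)n$.

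For a matched pair $(i,j)$ we have
\[
1-\xi\le c_{ij}^2\le(1-m_i^2)(1-(m'_j)^2).
\]
Thus $|m_im'_j|\le\xi$, and so $|\EE[A_iB_j|U]|\ge1-2\xi$. Given $U$, the variable $B_j$ therefore equals $A_i$, up to a fixed sign, with probability at least $1-\xi$. Put $\pi(j)=i$ for the matched pairs, and let $\nu_j$ record the sign. Extend $\pi$ arbitrarily to a permutation of $[n]$, and $\nu$ arbitrarily to a vector. Then $\EE\operatorname{dist}(B,A\circ\pi+\nu)\le C\xi n$, as required. \hfill$\square$

\end{document}
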